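# A short proof that infinite $q$-Gaussian factors are not free group factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caspers proved that the $q$-Gaussian von Neumann algebra on infinitely many variables is not isomorphic to its free counterpart when $q\neq0$. We give an elementary proof. It combines one fourth moment, one bound on creation operators, and the Poisson kernel of the full Fock space.

## 1. Introduction

Let $H$ be a separable infinite-dimensional real Hilbert space. For $-1<q<1$, let $M_q=M_q(H)$ be the $q$-Gaussian von Neumann algebra of Bożejko and Speicher.

**Theorem.** *If $q\ne0$, then $M_q$ is not isomorphic to $M_0$. In fact, there is no unital $*$-homomorphism $M_q\to M_0$.*

### Previous results

The non-isomorphism is due to Caspers [Ca]. He shows that $M_0$ has a property called W\*AO and that $M_q$ does not. The first half uses Voiculescu's isomorphism $M_0\cong L(\mathbb F_\infty)$, the Akemann–Ostrand theorem, exactness of free groups, and a theorem of Ozawa [Oz]. The second half follows the C\*-algebraic result of [BCKW] and uses Nou's Khintchine inequality [No] for Wick words of large length.

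Ding and Peterson [DP] noted the non-embedding statement. They also reformulated W\*AO as weak containment of an ultrapower bimodule in the coarse bimodule; see also [Ma]. Ioana and Tan [IT, Lemma 4.4] proved this weak containment for free group factors using Popa's malleable deformation. Their lemma can replace Ozawa's theorem, and it is the shortest earlier route to the first half that I know.

Ding and Tan [DT] obtained analogues for $q$-Araki–Woods factors. The strongest known result is that of Ding and Yang [DY]: $M_q\cong M_r$ only if $q=r$. Their proof uses relative biexactness, and their result is not reproved here.

### What is new

The theorem is known; the contribution is the proof. It uses no exactness, Khintchine inequality, tensor norm, ultrapower, weak containment, or malleable deformation. Every estimate it needs is proved below.

Here is the idea. The generators of $M_q$ are $s_j=c_j+c_j^*$, and $\sum_jc_jc_j^*$ is bounded. Suppose that $c_j$ commuted, modulo compact operators, with right multiplication by $s_j$. Cauchy–Schwarz would then make the numbers $\lim_n\tau(s_js_ns_js_n)$ square-summable in $j$. But they all equal $q$. If $M_q\cong M_0$, we can arrange this commutation by applying the Poisson transform, which moves the $s_j$ as little as we like.

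The ingredients are classical:

- The bound on $\sum c_jc_j^*$ goes back to [BS]. It is used to study the averages of $s_jJs_jJ$ in [DY, Lemma 2.1], and such averages already appear in [BKS].
- The Poisson transform is Popescu's [Po]. On $M_0$ it agrees with Voiculescu's second quantization.
- Commutation of left and right creation operators modulo compacts was used by Shlyakhtenko [Sh] to verify Ozawa's condition (AO).

## 2. Notation and standard facts

Fix an orthonormal basis $e_1,e_2,\dots$ of $H$. For a word $w=k_1\cdots k_r$ in the positive integers, put $|w|=r$ and $e_w=e_{k_1}\otimes\dots\otimes e_{k_r}$. The empty word gives the vacuum vector $\Omega$.

The $q$-Fock space $F_q$ is the completion of the complex span of the $e_w$ for the following positive definite inner product. Words of different lengths are orthogonal, and
$$
\langle e_{k_1\cdots k_r},e_{l_1\cdots l_r}\rangle=\sum_{\sigma\in S_r}q^{\operatorname{inv}(\sigma)}\prod_{i=1}^r\delta_{k_i,l_{\sigma(i)}} .
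$$
The creation operators $c_je_w=e_{jw}$ are bounded, and
$$
c_j^*e_{k_1\cdots k_r}=\sum_{i=1}^r q^{i-1}\delta_{j,k_i}\,e_{k_1\cdots\widehat{k_i}\cdots k_r}. \tag{1}
$$
The von Neumann algebra $M_q$ is generated by the operators $s_j=c_j+c_j^*$.

We use these basic facts from [BS, BKS].

- The vector $\Omega$ is cyclic, and $\tau(x)=\langle x\Omega,\Omega\rangle$ is a faithful normal trace. We write $\|x\|_2=\|x\Omega\|$.
- The conjugation $J\colon x\Omega\mapsto x^*\Omega$ is the antilinear map that reverses words. For self-adjoint $a\in M_q$, we have $JaJ\,x\Omega=xa\Omega$.
- $M_q$ is a factor [BKS, Theorem 2.10], so $\tau$ is its only tracial state.

When $q=0$, the $e_w$ form an orthonormal basis of $F_0$. In this case we write $L_k$ for the creation operators, and $\mathcal T$ for the C\*-algebra they generate. Note that $L_k^*L_l=\delta_{kl}1$.

The operator $R_l=JL_lJ$ appends the letter $l$ on the right. It commutes with $L_k$, and $[L_k^*,R_l]$ vanishes on every basis vector other than $\Omega$. Passing to the generated C\*-algebras gives
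$$
[Y,JZJ]\ \text{ is compact for all } Y,Z\in\mathcal T. \tag{2}
$$

## 3. The proof

**Lemma 1.** *In $B(F_q)$ we have $\sum_{j=1}^dc_jc_j^*\le(1-|q|)^{-1}$ for every $d$. Moreover, $\tau(s_js_ns_js_n)=q$ whenever $j\ne n$.*

*Proof.* Put $A=\sum_{j\le d}c_jc_j^*$. By (1),
$$
Ae_{k_1\cdots k_r}=\sum_{i:\ k_i\le d}q^{i-1}e_{k_ik_1\cdots\widehat{k_i}\cdots k_r}.
$$
So $A$ preserves the finite-dimensional space spanned by the rearrangements of any given word. For the $\ell^1$-norm of the coefficients, its norm on that space is at most $\sum_{i\ge1}|q|^{i-1}=(1-|q|)^{-1}$. Its eigenvalues therefore obey the same bound. Since $A$ is self-adjoint and $F_q$ is the orthogonal sum of these spaces, the first claim follows.

For $j\neq n$,
$$
\tau(s_js_ns_js_n)=\langle s_js_n\Omega,s_ns_j\Omega\rangle=\langle e_{jn},e_{nj}\rangle=q. \qquad\blacksquare
$$

The next lemma moves every bounded operator on $F_0$ into $\mathcal T$, while approximately fixing the elements of $M_0$.

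**Lemma 2 (Poisson transform).** *There are isometries $V_m\colon F_0\to F_0\otimes F_0$, for $m\ge2$, such that the maps $\Theta_m(X)=V_m^*(X\otimes1)V_m$ satisfy:*

*(a) $\Theta_m(X)\in\mathcal T$ for every $X\in B(F_0)$;*

*(b) for every $x\in M_0$, we have $\Theta_m(x)\in M_0$ and $\|\Theta_m(x)-x\|_2\to0$ as $m\to\infty$.*

*Proof.* Fix $m$ and put $t=1-1/m$. For a word $u=k_1\cdots k_r$, let $t_u=t^r$ if all its letters are at most $m$, and let $t_u=0$ otherwise. Put $L_u=L_{k_1}\cdots L_{k_r}$ and $T_u=t_uL_u$. Thus $T_\emptyset=1$ and $T_{uv}=T_uT_v$.

The finite sum $Q_r=\sum_{|u|=r}T_uT_u^*$ is $t^{2r}$ times a projection. Put $\Delta=(1-Q_1)^{1/2}\in\mathcal T$ and
$$
K_r\xi=\sum_{|u|=r}e_u\otimes\Delta T_u^*\xi\qquad(\xi\in F_0).
$$
The $K_r$ have orthogonal ranges, and $K_r^*K_r=Q_r-Q_{r+1}\le t^{2r}$. Hence $V_m=\sum_{r\ge0}K_r$ converges in operator norm, and $V_m^*V_m=Q_0=1$.

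(a) The operator $\Theta_m(X)$ is the norm-convergent sum, over $r,r'\geq 0$, of the finite sums
$$
K_r^*(X\otimes1)K_{r'}=\sum_{|u|=r,\ |v|=r'}\langle Xe_v,e_u\rangle\,T_u\Delta^2T_v^*\ \in\ \mathcal T .
$$

(b) The definition gives $(L_v^*\otimes1)V_m=V_mT_v^*$ for every word $v$. Therefore
$$
\Theta_m(L_uL_v^*)=T_uT_v^*=t_ut_v\,L_uL_v^*. \tag{3}
$$
For $w=k_1\cdots k_r$, consider the free Wick product
$$
W_w=\sum_{i=0}^rL_{k_1}\cdots L_{k_i}\,L_{k_{i+1}}^*\cdots L_{k_r}^* .
$$
We have $W_\emptyset=1$, $W_k=L_k+L_k^*$, and $W_kW_{lw}=W_{klw}+\delta_{kl}W_w$. So the $W_w$ span the unital algebra generated by the $L_k+L_k^*$, which is ultraweakly dense in $M_0$.

Now $W_w\Omega=e_w$, and $\Theta_m(W_w)=t_wW_w$ by (3). Since $\Theta_m$ is normal, it follows that for every $x\in M_0$,
$$
\Theta_m(x)\in M_0\quad\text{and}\quad\Theta_m(x)\Omega=D_mx\Omega,\qquad\text{where } D_me_w=t_we_w .
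$$
The diagonal contractions $D_m$ converge strongly to $1$ as $m\to\infty$. $\blacksquare$

**Proposition 3.** *Let $X_1,X_2,\ldots\in B(F_0)$ satisfy $\sum_{j\le d}X_jX_j^*\le C$ for all $d$. Suppose that the operators $x_j=X_j+X_j^*$ belong to $M_0$ and that the vectors $x_j\Omega$ are orthonormal. Then, for every $d$,*
$$
\limsup_{n\to\infty}\ \sum_{j=1}^d|\tau(x_jx_nx_jx_n)|^2\le16C^2 .
$$

*Proof.* Fix $d$ and $m$, and put
$$
Y_j=\Theta_m(X_j),\qquad a_j=\Theta_m(x_j)=Y_j+Y_j^*,\qquad b_j=Ja_jJ,\qquad \xi_n=x_n\Omega .
$$
The operators $x_j$, $a_j$ and $b_j$ are self-adjoint and have norm at most $2\sqrt C$. Since $V_mV_m^*\le1$, we have $Y_jY_j^*\le\Theta_m(X_jX_j^*)$. Hence
$$
\sum_{j\le d}\|Y_j^*\xi_n\|^2\le C\qquad\text{for all }n. \tag{4}
$$

By Lemma 2(a) and (2), $a_jb_j$ differs from $Y_jb_j+b_jY_j^*$ by a compact operator. Also $a_j\in M_0$ by Lemma 2(b), and $\xi_n\to0$ weakly. So, as $n\to\infty$,
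$$
\tau(a_jx_na_jx_n)=\langle a_jb_j\xi_n,\xi_n\rangle=2\operatorname{Re}\langle b_j\xi_n,Y_j^*\xi_n\rangle+o(1).
$$
The main term has modulus at most $4\sqrt C\,\|Y_j^*\xi_n\|$. By (4),
$$
\limsup_{n\to\infty}\ \sum_{j\le d}|\tau(a_jx_na_jx_n)|^2\le16C^2 .
$$

Finally, replacing one factor at a time gives
$$
|\tau(x_jx_nx_jx_n)-\tau(a_jx_na_jx_n)|\le2\,(2\sqrt C)^3\,\|x_j-\Theta_m(x_j)\|_2 .
$$
The right side does not depend on $n$, and it tends to $0$ as $m\to\infty$ by Lemma 2(b). This proves the proposition. $\blacksquare$

**Proof of the Theorem.** Suppose that $\pi\colon M_q\to M_0$ is an isomorphism. It preserves the trace, by uniqueness. So it is implemented by the unitary $U\colon F_q\to F_0$ given by $Ux\Omega=\pi(x)\Omega$.

Put $X_j=Uc_jU^*$. Then $X_j+X_j^*=\pi(s_j)\in M_0$, and the vectors $\pi(s_j)\Omega$ are orthonormal. Lemma 1 and Proposition 3 give
$$
d\,q^2\le\frac{16}{(1-|q|)^2}\qquad\text{for every }d .
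$$
Hence $q=0$.

If $\pi$ is only a unital $*$-homomorphism, it still preserves the trace. By Arveson's extension theorem, it extends to a unital completely positive map $\tilde\pi\colon B(F_q)\to B(F_0)$. Put $X_j=\tilde\pi(c_j)$. Then $X_j+X_j^*=\pi(s_j)$, and $X_jX_j^*\le\tilde\pi(c_jc_j^*)$ by the Schwarz inequality. Proposition 3 applies as before and gives $q=0$. $\blacksquare$

## 4. Two complements

**Separability is not needed.** For an arbitrary infinite orthonormal basis, replace $\{1,\dots,m\}$ in Lemma 2 by any set of $m$ letters. This gives a net of maps, indexed by finite sets of letters, with the same properties. On the $q$-Gaussian side, use any sequence of distinct basis vectors. The rest of the proof is unchanged.

**Failure of W\*AO.** Our proof bypasses Caspers's intermediate result [Ca, Theorem 3.2]: $M=M_q(H)$ fails W\*AO when $q\ne0$ and $\dim H=\infty$. That result also follows directly from Lemma 1.

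Let $\mathcal K_M$ be the set of $Z\in B(F_q)$ such that both $Z$ and $Z^*$ map $\{x\Omega:x\in M,\ \|x\|\le1\}$ to a relatively compact set. Property W\*AO says that the map $a\otimes b\mapsto ab+\mathcal K_M$ on $M\otimes_{\rm alg}JMJ$ is bounded for the minimal tensor norm.

Put $b_j=Js_jJ$. Writing $\sum_j c_j\otimes b_j$ as a row times a column, Lemma 1 gives
$$
\Big\|\sum_{j\le d}s_j\otimes b_j\Big\|_{\min}\le2\,\Big\|\sum_{j\le d}c_jc_j^*\Big\|^{1/2}\Big\|\sum_{j\le d}b_j^2\Big\|^{1/2}\le\frac{4\sqrt d}{1-|q|}.
$$
For $Z\in\mathcal K_M$, the sequence $Ze_n=Zs_n\Omega$ is weakly null and relatively compact, so it tends to $0$ in norm. Hence
$$
\Big\|\sum_{j\le d}s_jb_j+Z\Big\|\ge\lim_{n\to\infty}\Big|\sum_{j\le d}\langle s_jb_je_n,e_n\rangle\Big|=d\,|q| .
$$
Letting $d\to\infty$ shows that the map is unbounded. $\blacksquare$
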